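\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DM}{Deligne-Mumford}
\newcommand{\GW}{Gromov-Witten}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Finite Reconstruction of Genus Zero Gromov-Witten Invariants of Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rose proved that 3-point invariants determine the genus zero \GW\ theory of a \DM\ stack whose small quantum ring converges and is generated by untwisted divisors. We extend this to small quantum rings having factors which divisors do not generate, with no convergence assumption. In particular, finitely many invariants determine all the others whenever the big quantum ring is generically semisimple, however degenerate the small ring may be. As an example, we decide for which Fano hypersurfaces of even dimension and degree at least five finitely many invariants suffice. They do not suffice for the quintic fourfold.
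\end{abstract}

\maketitle

\section*{Introduction}

This article asks how many genus zero \GW\ invariants of a smooth \DM\ stack $\sX$ must be known before the Witten-Dijkgraaf-Verlinde-Verlinde (WDVV) equations and the elementary axioms force the rest. We start from the following extension of the \emph{First Reconstruction Theorem} of Kontsevich and Manin \cite[Theorem 3.1]{KM}.

\begin{thm}[Rose \cite{R}] \label{rose}
Assume that for every $C$ only finitely many effective curve classes $\beta$ have $\int_\beta c_1(T_\sX)<C$. If $H^2(\sX)$ generates some specialization of the small quantum ring, then the 3-point invariants determine all genus zero invariants.
\end{thm}

Hertling and Manin \cite{HM} and Iritani \cite{I1} proved reconstruction theorems for connections under similar generation hypotheses. A second line of results assumes instead that the small quantum ring is semisimple. When $c_1=c_1(T_\sX)$ acts on it with distinct eigenvalues, Bayer and Manin \cite[Theorem 1.8.3]{BM} deduced reconstruction from Dubrovin's theory \cite{Du}, and Maszczyk \cite{Ma} gave a recursion. Repeated eigenvalues are covered by Teleman \cite{T} and by Cotti, Dubrovin and Guzzetti \cite{CDG}.

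In both lines of work the equations are solved outward from a nondegenerate point of the small quantum locus. Such a point need not exist, even for homogeneous spaces. The coadjoint varieties of type $E$ have Picard number one, and their small quantum rings have the Jacobian ring of the corresponding simple singularity as a factor \cite{PS}. These rings are neither semisimple nor generated by divisors. Their \emph{big} quantum rings, however, are generically semisimple \cite{PS}. We show that a condition of this kind is enough, although it holds only away from the locus where the initial data are given.

Consider the small quantum ring over the algebraic closure of the fraction field of the Novikov ring. It is the product of the generalized eigenspaces of $c_1$, which we call its \emph{blocks}. Each block deforms to a factor of the big quantum ring, and is \emph{regular} if the Euler field generates that factor at the generic point. A block is \emph{conical} if $c_1$ acts on it as a scalar. A conical block carries a grading operator computed from the 3-point invariants. Its \emph{type} $(\alpha,\kappa)$ records the largest weight $\alpha$ and a bound $\kappa$ for the degrees of generators (Definition \ref{type}). Our main theorem is the following.

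\begin{thm} \label{main}
Let $\sX$ be a smooth proper \DM\ stack with projective coarse moduli space. Suppose that each block is of one of the following kinds:
\begin{enumerate}
\item[(a)] generated by untwisted divisors, or reduced;
\item[(b)] conical of type $(\alpha,\kappa)$ with $\kappa<1$;
\item[(c)] regular.
\end{enumerate}
Then there is an $N\ge3$ such that the invariants with at most $N$ points determine all genus zero invariants. Blocks of kind \textup{(a)} impose no further condition on $N$, and a block of kind \textup{(b)} requires only $N\ge\lfloor 2+(1+2\alpha)/(1-\kappa)\rfloor$.
\end{thm}

Generation at one specialization implies generation over the fraction field. So Theorem \ref{rose} and the semisimple case are both contained in (a), with $N=3$. Under the convergence hypothesis of Theorem \ref{rose}, the initial data in Theorem \ref{main} are finitely many numbers. In general even the 3-point invariants form an infinite list, but in the generically semisimple case almost all of that list is redundant.

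\begin{thm} \label{finite}
Let $\sX$ be a smooth proper \DM\ stack with projective coarse moduli space. Suppose that the big quantum ring is generically semisimple or, more generally, is generically generated by the Euler field. Then finitely many genus zero invariants determine all the others.
\end{thm}

This applies to all smooth projective toric varieties \cite{I2}, to all coadjoint varieties \cite{PS}, and to their blowups at any number of points \cite{Bay}.

One would like to have no hypothesis at all, at least for Fano varieties. Kontsevich and Manin observe in \cite[\S1]{KM} that in the Fano case the WDVV equations tend to fix the potential up to finitely many constants. This is false as a general statement, and for the following hypersurfaces we determine exactly when it fails.

\begin{thm} \label{hyp}
Let $X$ be a smooth Fano hypersurface of dimension $2m$ and degree $\delta\ge5$.
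\begin{enumerate}
\item If $\gcd(m-1,\delta-4)>1$, the 3-point invariants determine all genus zero invariants.
\item If $\gcd(m-1,\delta-4)=1$, then for every $N$ there is a solution over $\bQ$ of the degree, fundamental class, divisor and WDVV axioms which is different from the \GW\ invariants, but agrees with them on all invariants with at most $N$ points.
\end{enumerate}
\end{thm}

Case (2) includes the quintic fourfold. No Fano variety of smaller dimension behaves this way: in dimension at most three, divisors generate the even cohomology by hard Lefschetz.

Two limitations should be stated. For regular blocks we prove that $N$ exists, but give no formula for it. Also, the solutions in Theorem \ref{hyp}(2) are not invariant under monodromy, which is not among the axioms used in \cite{R} or here. Hu \cite{Hu} studies reconstruction for complete intersections with that invariance imposed.

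Section 1 fixes the axioms. Section 2 introduces potentials and blocks. Theorems \ref{main} and \ref{finite} are proved in Section 3, and Theorem \ref{hyp} in Section 4.

\section{Gromov-Witten Theory of \DM\ Stacks}

Let $\sX$ be a smooth, connected, proper \DM\ stack over $\bC$ of dimension $D$, with projective coarse moduli space $X$. Write $N^+(X)$ for the monoid of effective numerical curve classes. As in \cite{R} we work with even cohomology. Let $H$ be the even cohomology of the rigidified cyclotomic inertia stack, with complex coefficients. Let $(\ ,\ )$ be the orbifold Poincar\'e pairing, and let $\deg$ be half the orbifold degree. The untwisted sector contains the unit $\one$, the space $H^2(\sX)$ of untwisted divisors, and the class $c_1$.

\begin{defn}
A \emph{system} is a collection of symmetric multilinear forms $\langle\gamma_1,\dots,\gamma_n\rangle_\beta$ on $H$, for $n\ge3$ and $\beta\in N^+(X)$, with the following properties.
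\begin{enumerate}
\item (Degree) For homogeneous classes, $\langle\gamma_1,\dots,\gamma_n\rangle_\beta=0$ unless
$$\textstyle\sum_i\deg\gamma_i=\int_\beta c_1+D+n-3.$$
\item (Fundamental class) $\langle\one,\gamma_1,\gamma_2\rangle_0=(\gamma_1,\gamma_2)$, and the forms with $n>3$ or $\beta\ne0$ vanish on $\one$.
\item (Divisor) $\langle\omega,\gamma_1,\dots,\gamma_n\rangle_\beta=(\int_\beta\omega)\langle\gamma_1,\dots,\gamma_n\rangle_\beta$ for $\omega\in H^2(\sX)$ and $n\ge 3$.
\item (WDVV) For dual bases $\{\epsilon_i\},\{\epsilon^i\}$ of $H$ and any finite family of classes $\eta_I$, the sum
$$\sum_{J\sqcup J'=I}\ \sum_{\beta_1+\beta_2=\beta}\ \sum_i\langle\gamma_1,\gamma_2,\eta_J,\epsilon_i\rangle_{\beta_1}\langle\epsilon^i,\gamma_3,\gamma_4,\eta_{J'}\rangle_{\beta_2}$$
is symmetric in $\gamma_1,\dots,\gamma_4$.
\end{enumerate}
\end{defn}

The genus zero \GW\ invariants form a system \cite{AGV}. Those with fewer than three points are recovered by inserting an ample divisor.

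\begin{defn}
A set of invariants \emph{determines} all genus zero invariants if the \GW\ system is the only system taking the same values on that set.
\end{defn}

\section{Quantum Cohomology}

\subsection{Potentials}
In Section 4 we need potentials which do not come from a stack, so we give the definition abstractly.

\begin{defn}
A \emph{datum} over a field $k$ of characteristic zero consists of:
\begin{itemize}
\item a finite-dimensional vector space $V$ with a nondegenerate symmetric form;
\item a skew-adjoint operator $\mu$ and a vector $\one$ with $\mu\one=-\frac D2\one$ for some $D\in k$;
\item a self-adjoint operator $U_0$.
\end{itemize}
Its \emph{Euler field} is $E=U_0\one+(1-\frac D2-\mu)t$, where $t$ is the variable point of $V$. For a series $F\in k[[t]]$ with no terms of degree below three, define $C_a$ and $U$ by $(C_ab,c)=\partial_a\partial_b\partial_cF$ and $U=C_E$. We call $F$ a \emph{potential} if $U(0)=U_0$ and
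\begin{equation} \label{frob}
[C_a,C_b]=0,\qquad C_a\one=a,\qquad \partial_aU=C_a+[C_a,\mu].
\end{equation}
\end{defn}

The last equation says that $EF-(3-D)F$ has degree at most two. The product $a\circ b=C_ab$ is commutative and associative.

Let $\Lambda$ be the ring of all formal sums $\sum_{\beta\in N^+(X)}a_\beta q^\beta$. It is a domain. Let $K$ be an algebraic closure of its fraction field. Any system gives a potential
$$F=\sum_{n\ge3}\sum_\beta\frac{q^\beta}{n!}\langle t,\dots,t\rangle_\beta\in\Lambda[[t]]$$
on $H\otimes K$. Here $\mu=\deg-\frac D2$, and $U_0$ is multiplication by $c_1$ at $t=0$. From now on $F$ denotes the potential of the \GW\ system unless stated otherwise. The product $\circ$ is the \emph{big} quantum product, and \emph{generically} means over the fraction field of $K[[t]]$. The \emph{small} quantum ring $A$ is $H\otimes K$ with the product at $t=0$. Let $B\subseteq A$ be the $K$-subalgebra generated by $H^2(\sX)$.

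\subsection{Blocks}
For an eigenvalue $u$ of $U_0$, the \emph{block} $A_u$ is its generalized eigenspace. The unit $\one_u$ of $A_u$ is a polynomial in $c_1$, so it lies in $B$. Thus $A_u$ is generated by untwisted divisors exactly when $A_u\subseteq B$.

By Hensel's lemma the projector onto $A_u$ extends to a projector $\pi=\pi_u(t)$ which is a polynomial in $U$ over $K[[t]]$. The entries of $\pi$ are power series, depending only on $U_0$ and $u$, in the entries of $U-U_0$.

\begin{defn}
A block $A_u$ of dimension $r$ is \emph{regular} if $\pi,\pi U,\dots,\pi U^{r-1}$ are linearly independent over $K[[t]]$. It is \emph{conical} if $U_0$ acts on it as the scalar $u$.
\end{defn}

The word regular is used as in \cite{DH}, except that we impose the condition only generically. If $E$ generically generates the big quantum ring, then every block is regular. The next lemma is standard.

\begin{lem} \label{ss}
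If the big quantum ring is generically semisimple, then it is generically generated by $E$.
\end{lem}
\begin{proof}
Extend the derivations $\partial_a$ to an algebraic closure of the fraction field. Let $p_i$ be the rank one projectors given by the idempotents. The characters of the ring are $\chi_i(a)=\tr(p_iC_a)$, and the eigenvalues of $U$ are $u_i=\tr(p_iU)$. The operator $\partial_ap_i$ is off-diagonal with respect to $p_i$, so \eqref{frob} gives $\partial_au_i=\chi_i(a)$. Hence the $u_i$ are distinct.
\end{proof}

For $b\in A_u$, let $c_b$ be multiplication by $b$ on $A_u$. Let $\mu_u$ be the skew-adjoint operator $\pi(0)\mu|_{A_u}$.

\begin{lem} \label{nu}
On a conical block there is a derivation $\nu$ with $[\mu_u,c_b]=c_{\nu b}$. The operator $\pi(U-u)$ vanishes at $t=0$, and its derivative there in the direction $b\in A_u$ is $c_{b-\nu b}$.
\end{lem}
\begin{proof}
Write $\pi(U-u)=\pi(U-u)\pi$. Since $U_0-u$ kills $A_u$, the derivative in question is the compression of $\partial_bU(0)$ to $A_u$, namely $c_b-[\mu_u,c_b]$. It commutes with every $c_a$, because $\pi(U-u)$ commutes with $C_a$. An operator commuting with all multiplications is a multiplication. This defines $\nu$, and the Leibniz rule is clear.
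\end{proof}

\begin{defn} \label{type}
A conical block has \emph{type} $(\alpha,\kappa)$ if the eigenvalues of $\mu_u$ are rational with maximum $\alpha$, and $A_u$ is generated by $\one_uB$ together with the generalized eigenvectors of $\nu$ of eigenvalue at most $\kappa$.
\end{defn}

A reduced block is conical of type $(0,0)$. Indeed, it has no nonzero derivations, so $\mu_u$ is a multiplication operator. Then $\mu_u$ is both self-adjoint and skew-adjoint, hence zero.

\section{Reconstruction}

\subsection{The first discrepancy}
Let $\tilde F\ne F$ be the potential of a second system with the same 3-point invariants. Let $n\ge4$ be the order of $\tilde F-F$. Let $\varphi\neq0$ be the difference of the $n$-point invariants, regarded as a symmetric $n$-linear form on $A$.

Define $Y$ by $(Ya,b)=\partial_a\partial_b(\tilde F-F)$, and let $Y_0$ be its leading term, of degree $n-2$ in $t$. By \eqref{frob},
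\begin{equation} \label{diff}
\tilde C_a-C_a=\partial_aY,\qquad \tilde U-U=Y+[Y,\mu].
\end{equation}
The lowest order part of the difference of the two WDVV equations is
\begin{equation} \label{lin}
[\partial_aY_0,C_b(0)]+[C_a(0),\partial_bY_0]=0.
\end{equation}
Equivalently, every trilinear form $\psi$ obtained by fixing $n-3$ arguments of $\varphi$ has the following property:
\begin{equation} \label{cocycle}
\psi(a\circ b,c,d)+\psi(a,b,c\circ d)\quad\text{is symmetric in }a,b,c,d.
\end{equation}
We say that a symmetric form \emph{kills} $b$ if it vanishes whenever one argument is $b$. The next lemma contains the mechanism of \cite{KM} and \cite{R}. Its second part follows the reconstruction arguments of \cite{FJR}.

\begin{lem} \label{first}
\begin{enumerate}
\item The form $\varphi$ kills $B$, and is the direct sum of its restrictions $\varphi_u$ to the blocks.
\item Suppose that $A_u$ is generated by $\one_uB$ and a subspace $W$. If $Y_0(t)=0$ for all $t\in W$, then $\varphi_u=0$.
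\end{enumerate}
\end{lem}
\begin{proof}
If $\psi$ satisfies \eqref{cocycle} and kills $a$, then $\psi(a\circ b,c,d)=\psi(b,a\circ c,d)$. It follows that the elements killed by $\psi$ are closed under multiplication. By the fundamental class and divisor axioms, $\varphi$ kills $\one$ and $H^2(\sX)$. So it kills $B$. Taking $a=\one_u$ shows that $\varphi$ vanishes when two arguments lie in different blocks. This proves (1).

In (2), $\varphi_u$ vanishes when $n-2$ arguments lie in $W$. Suppose it vanishes when $j+1$ arguments lie in $W$, where $j\le n-3$. Fix $n-3$ arguments, $j$ of them in $W$. The resulting $\psi$ kills $W$ and $\one_uB$, so it is zero. Descending induction on $j$ gives $\varphi_u=0$.
\end{proof}

It remains to bound $n$ for each block on which $\varphi_u\ne0$.

\subsection{Conical blocks}

\begin{prop} \label{conical}
If $A_u$ is conical of type $(\alpha,\kappa)$ with $\kappa<1$, and $\varphi_u\ne0$, then $(n-2)(1-\kappa)\le1+2\alpha$.
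\end{prop}
\begin{proof}
Subtracting $[U,C_a]=0$ from $[\tilde U,\tilde C_a]=0$ gives
$$[\,Y+[Y,\mu],\tilde C_a]+[U,\partial_aY]=0.$$
Multiply by $\pi$ on both sides. The second term becomes $[\pi(U-u),\pi(\partial_aY)\pi]$. Now restrict $t$ and $a$ to $A_u$. By Lemma \ref{first}(1), $Y_0(t)$ is then an endomorphism of $A_u$, extended by zero. By Lemma \ref{nu}, the terms of degree $n-2$ give
$$[\,Y_0-[\mu_u,Y_0],c_a]+[c_e,\partial_aY_0]=0,\qquad e=t-\nu t.$$
By \eqref{lin} we have $[c_e,\partial_aY_0]=[c_a,\partial_eY_0]$. Hence $Y_0-[\mu_u,Y_0]-\partial_eY_0$ commutes with every $c_a$, and so is a multiplication. Let $\bar Y$ be the image of $Y_0$ in $\End(A_u)/\{c_b:b\in A_u\}$. We have shown that
\begin{equation} \label{res}
\partial_e\bar Y=(1-\operatorname{ad}\mu_u)\bar Y.
\end{equation}

Let $W$ be the sum of the generalized eigenspaces of $\nu$ with eigenvalue at most $\kappa$. By Lemma \ref{first}(2), $Y_0|_W\ne0$. Since $Y_0\one_u=0$, also $\bar Y|_W\ne0$. The linear vector field $e$ is tangent to $W$. Its eigenvalues on polynomials of degree $n-2$ on $W$ are at least $(n-2)(1-\kappa)$. The eigenvalues of $1-\operatorname{ad}\mu_u$ are at most $1+2\alpha$. By \eqref{res}, these two operators have an eigenvalue in common.
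\end{proof}

\begin{rem}
For abstract potentials this bound is attained. For $p\ge3$, the series $\frac12t_0^2t_1+ct_1^{p+1}$, with $c$ arbitrary, are potentials for a single datum with $U_0=0$ and $D=1-2/p$. The type is $(D/2,D)$, and the bound reads $n\le p+1$.
\end{rem}

\subsection{Regular blocks}
Along a suitable curve, $U$ satisfies an ordinary differential equation with a singularity at the origin. We use a version for systems of a lemma going back to Hurwitz \cite{Hur}; see also \cite{DL}. Put $\theta=s\,d/ds$, and let $k$ be a field of characteristic zero.

\begin{lem} \label{ode}
Let $\Delta\in k[[s,y]]$ and $R\in k[[s,y]]^l$, where $y=(y_1,\dots,y_l)$. Let $y(s)\in(sk[[s]])^l$ solve $\Delta(s,y)\theta y=R(s,y)$, and assume $\Delta(s,y(s))\ne0$. Then for some $N$, no other solution is congruent to $y(s)$ modulo $s^N$.
\end{lem}
\begin{proof}
Let $M$ be any square matrix over $k((s))$. We claim that there is a constant $c$ such that
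\begin{equation} \label{est}
\ord(\theta w-Mw)\le\ord w+c
\end{equation}
for all nonzero vectors $w$ of sufficiently large order.

A change of basis over $k((s))$ alters orders by bounded amounts. So by the cyclic vector lemma we may assume that $g=\theta w-Mw$ has components
$$g_i=\theta w_i-w_{i+1}\quad(i<l),\qquad g_l=\theta w_l+\textstyle\sum_i a_iw_i.$$
Elimination gives $Pw_1=\sum_i P_ig_i$, for fixed linear differential operators $P\ne0$ and $P_i$. There are an integer $e$ and a nonzero polynomial $b$ such that $Ps^j=b(j)s^{j+e}+O(s^{j+e+1})$ for all $j$. Once $\ord w$ exceeds the integer roots of $b$, we get $\ord w_1\ge\ord g-c$ for a constant $c\ge0$. The equations $w_{i+1}=\theta w_i-g_i$ give the same bound for every $w_i$. This proves \eqref{est}.

Now let $M$ be the Jacobian matrix of $R/\Delta$ along $y(s)$, and let $d=\ord\Delta(s,y(s))$. If $y+w$ is a second solution with $\ord w=j>d$, Taylor expansion gives $\ord(\theta w-Mw)\ge2j-3d$. This contradicts \eqref{est} for large $j$.
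\end{proof}

\begin{prop} \label{regular}
If $A_u$ is regular, there is an integer $N_u$, depending only on $F$ and $u$, such that $\varphi_u=0$ whenever $n>N_u$.
\end{prop}
\begin{proof}
Let $r=\dim A_u$. Let $v$ be the generic vector of $A_u$: its coordinates are indeterminates, and they generate a field $k$ over $K$. Define a formal curve $t(s)$ over $k$ by
$$t'(s)=\pi(t(s))\,v,\qquad t(0)=0.$$
Then $t(s)=sv+O(s^2)$.

We first show that the nonzero series
$$w=\pi\wedge\pi U\wedge\dots\wedge\pi U^{r-1}\in\textstyle\bigwedge^r\End(A)[[t]]$$
does not vanish along this curve. Take $a$ in another block, and consider the vector field $Z=(1-\pi)a$. Then $C_Z=(1-\pi)C_a$, so \eqref{frob} gives $\pi(\partial_ZU)\pi=0$. Put $G=[\partial_Z\pi,\pi]$. Using $\pi(\partial_Z\pi)\pi=0$, we find
$$\partial_Z\pi=[G,\pi],\qquad\partial_Z(\pi U)=\partial_Z(\pi U\pi)=[G,\pi U].$$
Thus $\partial_Zw=(\operatorname{ad}G)w$. Since $Z=a+O(t)$, the leading term $w_0$ of $w$ satisfies $\partial_aw_0=0$. So $w_0$ depends only on the $A_u$-component of $t$. Therefore $w_0(v)\ne0$, and $w(t(s))\ne0$.

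Write $y(s)=U(t(s))$, and regard $\pi$ as a power series in the entries of $y-U_0$. A multiplication operator is determined by its value on $\one$. Hence the vectors $\pi y^j\one$, for $j<r$, are independent over $k((s))$, and they form a basis of the image of $\pi$. Choose an $r\times r$ minor $\Delta(y)$ of these vectors which is nonzero on $y(s)$. Then $C_{t'}=\sum_j\lambda_j\pi y^j$, where the $\lambda_j$ are determined by $\sum_j\lambda_j\pi y^j\one=\pi v$. By Cramer's rule $C_{t'}=\Gamma(y)/\Delta(y)$, where $\Gamma$ and $\Delta$ are power series in the entries of $y-U_0$. By \eqref{frob},
\begin{equation} \label{flow}
\Delta(y)\,\theta y=s\bigl(\Gamma(y)+[\Gamma(y),\mu]\bigr).
\end{equation}

Define $\tilde t(s)$ and $\tilde y(s)$ in the same way from $\tilde F$. By \eqref{diff}, $\tilde U\equiv U$ and $\tilde\pi\equiv\pi$ modulo terms of degree $n-2$. So $\tilde y\equiv y$ modulo $s^{n-2}$. For large $n$ it follows that $\Delta(\tilde y)\ne0$, and then $\tilde y$ also solves \eqref{flow}. By Lemma \ref{ode}, $\tilde y=y$ once $n$ exceeds a bound $N_u$ depending only on \eqref{flow} and $y$.

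Now $\tilde t'=\pi(\tilde y)v=t'$, so the two curves coincide. Along them $\tilde C_{t'}=\Gamma(y)/\Delta(y)=C_{t'}$. By \eqref{diff}, $Y(t(s))$ is constant, hence zero. Its coefficient of $s^{n-2}$ is $Y_0(v)$. Since $v$ is generic in $A_u$, we conclude that $\varphi_u=0$.
\end{proof}

\subsection{Proofs of the reconstruction theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $N\ge3$ as in the statement, and also at least $N_u$ for each block treated under (c). Suppose that a second system has the same invariants with at most $N$ points. Then $n>N$.

If $A_u\subseteq B$, then $\varphi_u=0$ by Lemma \ref{first}(1). If $A_u$ is reduced or of kind (b), then $\varphi_u=0$ by Proposition \ref{conical}; for a reduced block its inequality reads $n\le3$. If $A_u$ is regular, then $\varphi_u=0$ by Proposition \ref{regular}. So $\varphi=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
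By Lemma \ref{ss} we may assume that
$$\Delta(U)=\det(\one,U\one,\dots,U^{r-1}\one)\ne0,\qquad r=\dim H.$$
This time we use a curve which also sends the Novikov variables to zero. Let $\omega$ be the pullback of an ample divisor class on $X$, so that $\int_\beta\omega$ is a positive integer for $\beta\neq0$. The substitution
$$q^\beta\mapsto s^{\int_\beta\omega}q^\beta,\qquad t\mapsto st$$
embeds $\Lambda[[t]]$ in $k[[s]]$, where $k$ is the fraction field of $\bC[N^+(X)][t]$.

By the divisor axiom, the derivation $q^\beta\mapsto(\int_\beta\omega)q^\beta$ acts on each $C_a$ as $\partial_\omega$. The same holds for $U$, since $\partial_\omega E=0$. After the substitution, \eqref{frob} therefore gives
$$\theta U=C_\xi+[C_\xi,\mu],\qquad\xi=\omega+st.$$
The operator $C_\xi$ is the polynomial in $U$ which sends $\one$ to $\xi$. So $\Delta(U)C_\xi$ is a universal polynomial in $s$ and the entries of $U$. We thus have an equation as in Lemma \ref{ode} for $U-U|_{s=0}$. Let $N$ be given by that lemma, and take $N>\ord\Delta(U)$.

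Modulo $s^N$, the matrix $U$ involves only the invariants with $n+\int_\beta\omega\le N+2$. In a basis of $H$ these are finite in number. A second system with the same values has $\tilde U\equiv U$ modulo $s^N$. Then $\Delta(\tilde U)\ne0$, so $\tilde U$ satisfies the same equation, and $\tilde U=U$. Finally, $C_a$ and $\tilde C_a$ are both the polynomial in $U$ sending $\one$ to $a$. Hence $\tilde F=F$.
\end{proof}

\section{Example: Fano Hypersurfaces}

Let $X\subset\bP^{D+1}$ be smooth, of dimension $D=2m$ and degree $\delta$, with $5\le\delta\le D+1$. Its index is $\iota=D+2-\delta$, and $\gcd(m-1,\delta-4)=\gcd(m-1,\iota)$. Write $H=H_a\oplus P$, where $H_a$ is spanned by the powers of the hyperplane class $h$, and $P$ is the primitive cohomology. We use two known results.

First, the monodromy group is Zariski dense in $O(P)$, so $F$ is $O(P)$-invariant; see \cite[\S1.1]{Hu}. In particular $H_a$ is a subalgebra of the small quantum ring, and it is generated by $h$.

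Second, put $\tilde h=h$ if $\iota\ge2$ and $\tilde h=h+\delta!\,q$ if $\iota=1$. Let $\mathsf D=zq\partial_q+\tilde h\circ$, using the small product. Givental's mirror theorem \cite{Gi} gives
\begin{equation} \label{giv}
\mathsf D^{D+1}\one=\delta q\prod_{j=1}^{\delta-1}(\delta\mathsf D+jz)\one.
\end{equation}

\begin{proof}[Proof of Theorem \ref{hyp}\textup{(1)}]
By Lemma \ref{first}(1), a first discrepancy $\varphi$ kills $H_a$. So it is nonzero on some $n$ primitive classes. The degree axiom then requires
\begin{equation} \label{cong}
(n-2)(m-1)+1\equiv0\pmod\iota,
\end{equation}
which is impossible if $\gcd(m-1,\iota)>1$. A similar numerical observation appears in \cite{Hu}.
\end{proof}

For part (2) we isolate the block containing $P$, deform it, and glue it back. From now on we work over $\bQ$ and set $q=1$; the degree axiom recovers the powers of $q$. We take $U_0=\iota\tilde h\circ$. This differs from $c_1\circ$ by a scalar, which does not affect the notion of a potential.

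\subsection{Families of lattices}
The two lemmas here are standard in substance. See \cite{Bar} for the first and \cite{HYZZ} for the second. For a datum $V$, equip $L=V[[z]]$ with
$$\sD=z\partial_z+\mu-U_0/z,\qquad\langle f,g\rangle=(f(-z),g(z)).$$
Then $z\partial_z\langle f,g\rangle=\langle\sD f,g\rangle+\langle f,\sD g\rangle$.

A \emph{family} with parameters $y=(y_1,\dots,y_l)$ is a submodule $\sL=T\cdot L[[y]]$ of $L((z))[[y]]$, where $T$ is a $\bQ((z))[[y]]$-linear automorphism with $T(0)=1$. We require that $\sL$ be stable under $z\sD$ and each $z\partial_{y_i}$, and that $\langle\sL,\sL\rangle\subseteq\bQ[[z,y]]$. This notion depends only on $(L,\sD,\langle\ ,\ \rangle)$.

Birkhoff factorization, performed order by order in $y$, gives a unique \emph{normalized} frame
$$T=1+T_1z^{-1}+\cdots\in\End(V)[z^{-1}][[y]].$$
Put $\tau=T_1\one$. This is a formal map from the parameter space to $V$.

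\begin{lem} \label{lattice}
Each potential $\Psi$ on $V$ defines a family $\sL(\Psi)$, parametrized by $V$, through the equation $\partial_aT=TC_a/z$. If $\sL$ is a family for which $\tau$ is a submersion, then $\sL=\tau^*\sL(\Psi)$. No other potential and submersion give $\sL$.
\end{lem}
\begin{proof}
By \eqref{frob}, the operators $\partial_a+C_a/z$ and $z\partial_z+\mu-U/z$ commute. So $T$ exists and satisfies $T^{-1}\sD T=z\partial_z+\mu-U/z$. It preserves the pairing because the $C_a$ are self-adjoint. Its map $\tau$ is the identity, which gives the uniqueness assertion.

Conversely, let $T$ be the normalized frame of any family. Comparing powers of $z$ gives
\begin{equation} \label{frame}
T^{-1}\partial_iT=C_i/z,\qquad T^{-1}\sD T=z\partial_z+\mu-U/z,\qquad T(-z)^*T(z)=1,
\end{equation}
where $C_i=\partial_iT_1$ and $U$ are independent of $z$. Hence $T_1$ is self-adjoint, the $C_i$ commute with each other and with $U$, and $\partial_iU=C_i+[C_i,\mu]$.

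If $\tau$ is a submersion, complete it to a coordinate system $(\tau,y')$. Then $C_a\one=a$ in the $\tau$-directions, and $C_{y'}\one=0$. Commutativity forces $C_{y'}=0$, so $T$ depends only on $\tau$. It also makes $(C_ab,c)$ totally symmetric, so this tensor is the third derivative of a series $\Psi$. Finally $U=C_{U\one}$, and $U\one=U_0\one+T_1\one+[T_1,\mu]\one$ is the Euler field.
\end{proof}

\begin{lem} \label{split}
There is a unique $z\sD$-stable decomposition $L=L_0\oplus L_1$ such that $U_0$ is nilpotent on $L_0/zL_0$ and invertible on $L_1/zL_1$. It is orthogonal, and every family is a direct sum $\sL_0\oplus\sL_1$ of families in $L_0$ and $L_1$.
\end{lem}
\begin{proof}
Work in the frame \eqref{frame}. Let $\pi(y)$ be the spectral projector of $U$ belonging to the eigenvalue $0$ of $U_0$. The operator $\operatorname{ad}U$ is invertible on endomorphisms which are off-diagonal for $\pi$. Solving order by order in $z$ gives a unique projector $\Pi(y)=\pi(y)+O(z)$ commuting with $z\partial_z+\mu-U/z$. By uniqueness it is self-adjoint for $\langle\ ,\ \rangle$.

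The commutator $[\partial_i+C_i/z,\Pi]$ also commutes with $z\partial_z+\mu-U/z$, and is off-diagonal for $\Pi$. Its lowest coefficient in $z$ is then off-diagonal and commutes with $U$, so the commutator is zero. Thus $T\Pi(y)T^{-1}=\Pi(0)$, and $\Pi(0)$ preserves $\sL$.
\end{proof}

We use a grading modulo $\iota$. Classes have their usual degree, $z$ has degree $1$, and the coordinate dual to a class of degree $j$ has degree $1-j$. Then $\sD$ has degree $0$ and the pairing has degree $-D$. A potential has degree $3-D$ exactly when its normalized frame has degree $0$. This holds for $F$, by the degree axiom. By uniqueness, the constructions in both lemmas respect the grading and the action of $O(P)$.

\subsection{The block containing the primitive cohomology}
Consider an $O(P)$-invariant potential on an orthogonal sum $V_a\oplus P$. It is a series in $x\in V_a$ and $s=(p,p)/2$, where $p\in P$. Let $f$ be its derivative in $s$. For $a,b\in V_a$ we have Hu's reduced WDVV equations \cite{Hu}:
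\begin{equation} \label{red}
\partial_{a\circ b}f=\partial_af\,\partial_bf,\qquad(\nabla f,\nabla f)=0.
\end{equation}
To see this, extend scalars and choose orthonormal $p',p''\in P$ orthogonal to $p$. Then
$$a\circ p'=(\partial_af)p',\qquad p'\circ p'=p''\circ p''=\nabla f,\qquad p'\circ p''=0,$$
and \eqref{red} follows from associativity.

At $z=0$, equation \eqref{giv} reads $\tilde h^{D+1}=\delta^\delta\tilde h^{\delta-1}$. So on $H_a$ the operator $U_0$ has one nilpotent Jordan block of size $\delta-1$, and its other eigenvalues are simple. By \eqref{red} at the origin, $H_a$ acts on $P$ through a character with isotropic gradient. The gradient of a character belonging to a simple eigenvalue is a nonzero multiple of a primitive idempotent, so it is not isotropic. Therefore $U_0P=0$, and $L_0=L_a\oplus P[[z]]$ with $L_a\subset H_a[[z]]$.

Put $\rho=\delta-2\ge3$ and $\sigma=(D+2)/\delta>1$. The next basis is a good basis in the sense of M.~Saito \cite{Sa}.

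\begin{lem} \label{basis}
The module $L_a$ has a basis $e_0,\dots,e_\rho$, with $e_i$ of degree $i$ modulo $\iota$, such that
$$\sD e_i=w_ie_i-z^{-1}U'e_i,\qquad w_i=\sigma(i-\rho/2),$$
where $U'$ is a constant strictly lower triangular matrix with nonzero subdiagonal entries. The pairing $\langle e_i,e_l\rangle$ is constant, and vanishes unless $i+l=\rho$.
\end{lem}
\begin{proof}
Let $\vartheta=-(\sD+m)/\iota$. By homogeneity, $\mathsf D^j\one=z^j\vartheta^j\one$ at $q=1$. So \eqref{giv} becomes
\begin{equation} \label{op}
z^\iota\vartheta^{D+1}\one=\delta^\delta\prod_{j=1}^{\delta-1}(\vartheta+j/\delta)\one.
\end{equation}
The vectors $\vartheta^j\one$, for $j\le D$, form a basis of $H_a((z))$. Hence \eqref{op} is a presentation of this differential module.

Let $\sN=\bigoplus_{j=1}^{\delta-1}\bQ((z))b_j$, where $b_j$ has degree $0$ and $\sD b_j=\alpha_jb_j$ with $\alpha_j=-m+\iota j/\delta$. Then $\vartheta$ acts on $z^{\iota k}b_j$ by $-j/\delta-k$. For $k\ge1$ this is not a root of the product in \eqref{op}. So \eqref{op} has a solution
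$$v=\textstyle\sum_jv_j(z^\iota)b_j\in\sN,\qquad v_j(0)=1.$$
We obtain a graded map $H_a((z))\to\sN$ which commutes with $\sD$ and sends $\one$ to $v$. It is surjective, by the Vandermonde determinant. It kills $L_1$, because $z\sD$ is bijective on $L_1$ but raises the order in $z$ on $\sN$. Comparing ranks, it identifies $L_a$ with the lattice in $\sN$ with basis $z^i\sD^iv$, $0\le i\le\rho$.

Call the eigenvalue of $\sD$ on a monomial its \emph{weight}. The monomial $f_i=z^ib_{i+1}$ has weight $w_i$. Since $\alpha_{\delta-1}-\alpha_1<\iota$, the elements $z^i\prod_{j\le i}(\sD-\alpha_j)v$ give a basis of $L_a$ of the form
$$(\text{nonzero constant})\cdot f_i+(\text{terms of weight}>w_i).$$
Normalize the constants, and cancel the other monomials $z^kf_l$ with $k\ge0$ in order of increasing weight. This produces a homogeneous basis
$$e_i\in f_i+\textstyle\sum_{l>i}z^{-1}\bQ[z^{-1}]f_l.$$
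Now $\sD e_i-w_ie_i$ lies both in $z^{-1}L_a$ and in $\sum_{l>i}z^{-1}\bQ[z^{-1}]e_l$. So it has the stated form. The matrix $U'$ represents $U_0$ on $L_a/zL_a$, which is a single Jordan block. Hence its subdiagonal entries are nonzero.

The series $\langle b_j,b_l\rangle$ is a multiple of $z^{\alpha_j+\alpha_l}$, and has degree $-D$ modulo $\iota$. So it vanishes unless $j+l=\delta$. Thus $\langle f_i,f_l\rangle$ is constant, and is zero unless $i+l=\rho$. Finally, $\langle e_i,e_l\rangle$ lies in $\bQ[[z]]$ and differs from $\langle f_i,f_l\rangle$ only by negative powers of $z$. So the two are equal.
\end{proof}

Rescale so that $(e_0,e_\rho)=(e_1,e_{\rho-1})=1$. Let $V_a$ be the $\bQ$-span of the $e_i$, with coordinates $x_0,\dots,x_\rho$. Then $L_0=V[[z]]$ for a datum $V=V_a\oplus P$. Its unit is $e_0$, its dimension parameter is $\rho\sigma$, and its Euler field is
$$E'=U'e_0+\sum_i(1-i\sigma)x_ie_i+(1-\rho\sigma/2)\,p.$$

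Write $\sL(F)=\sL_0\oplus\sL_1$ as in Lemma \ref{split}. The map $\tau_0$ of the family $\sL_0$ is a submersion, since $e_0$ reduces to an invertible element of the algebra $L_0/zL_0$. Hence
$$\sL_0=\tau_0^*\sL(\Psi)$$
for an $O(P)$-invariant potential $\Psi$ on $V$, of degree $3-D$ modulo $\iota$.

\begin{lem} \label{shape}
We have $\Psi=\Psi^0(x)+x_0s$. For the potential $\Psi^0$ on $V_a$, each $C_{e_i}$ with $i\ge1$ is strictly lower triangular.
\end{lem}
\begin{proof}
Let $\Psi^0$ be the restriction of $\Psi$ to $p=0$. By invariance it is a potential on $V_a$. The vector $e_0$ is cyclic for $U'$, so each $C_a$ for $\Psi^0$ is a polynomial in $U$ over $\bQ[[x]]$. If $U$ is a scalar plus a strictly lower triangular matrix up to some order in $x$, then so are the $C_a$. By \eqref{frob}, so is $U$ to the next order. Induction and $C_ae_0=a$ give the second assertion. In particular $e_1\circ e_{\rho-1}=e_\rho$ for $\Psi^0$.

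Let $f=\partial_s\Psi$. By \eqref{red}, at $s=0$ the differential $df$ is a character of this algebra. So $f(x,0)=x_0$. Suppose that $G=\Psi-\Psi^0-x_0s$ is nonzero. Then it has order $l\ge2$ in $s$. Put $g=\partial_sG$, so that $f=x_0+g$, and write $\partial_i$ for $\partial/\partial x_i$.

The first equation of \eqref{red}, with $a=e_1$ and $b=e_{\rho-1}$, gives
$$\partial_s(\partial_\rho G)+\partial_1\partial_{\rho-1}(\partial_\rho G)=O(s^{2l-2}).$$
Since $\partial_\rho G$ vanishes at $s=0$, it follows that $\partial_\rho G=O(s^{2l-1})$. Hence $\partial_\rho g=O(s^{2l-2})$. The second equation of \eqref{red} gives
$$2\partial_\rho g+2s(\partial_sg)^2=O(s^{2l-2}).$$
But $s(\partial_sg)^2$ has order exactly $2l-3$, a contradiction.
\end{proof}

The last step is an instance of the double root phenomenon observed in \cite{Hu}.

\subsection{Deforming the block}

\begin{proof}[Proof of Theorem \ref{hyp}\textup{(2)}]
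Since $\gcd(m-1,\iota)=1$, we may choose $n>\max(N,D)$ satisfying \eqref{cong}.

The primitive Hodge numbers $h^{m,m}$ and $h^{m-1,m+1}$ of $X$ are nonzero, and $\dim P\ge5$. So the form on $P$ is indefinite, and by Meyer's theorem there is a nonzero rational isotropic vector $p_0$. Put $\ell=(p_0,\cdot\,)$. Let $\lambda\ne0$ be the coefficient of $e_1$ in $U'e_0$. Define
$$G=\Bigl(1+\frac{1-\sigma}{\lambda}\,x_1\Bigr)^c\,\ell(p)^n,\qquad c(1-\sigma)+n(1-\rho\sigma/2)=3-\rho\sigma,$$
where the second equation fixes $c\in\bQ$. Then $E'G=(3-\rho\sigma)G$. Also, $G$ is independent of $x_0$ and has order $n\geq 4$. By \eqref{cong}, it has degree $3-D$ modulo $\iota$.

We check that $\Psi+G$ satisfies WDVV. The gradients of $x_1$ and $\ell$ are $e_{\rho-1}$ and $p_0$. They span an isotropic plane because $\rho\ne2$. So the terms quadratic in $G$ vanish.

For the linear terms, let $\circ$ be the product of $\Psi$. By Lemma \ref{shape}, both linear forms $\xi=x_1$ and $\xi=\ell$ satisfy
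$$\xi(a\circ b)=x_0(a)\xi(b)+x_0(b)\xi(a).$$
The third derivative $\psi$ of $G$ is a combination of products of these two forms. Therefore $\psi(a\circ b,c,d)+\psi(a,b,c\circ d)$ equals
$$x_0(a)\psi(b,c,d)+x_0(b)\psi(a,c,d)+x_0(c)\psi(a,b,d)+x_0(d)\psi(a,b,c),$$
which is symmetric. So $\Psi+G$ is a potential on $V$.

Now form the family
$$\tilde\sL=\tau_0^*\sL(\Psi+G)\oplus\sL_1$$
in $H[[z]]$. Its normalized frame has degree $0$, and agrees with that of $\sL(F)$ modulo terms of order $n-2$ in $t$. So its map $\tau$ has the form $t+O(t^{n-2})$ and is invertible. Lemma \ref{lattice} gives a potential $\tilde F$ on $H$, of degree $3-D$ modulo $\iota$, with $\tilde F-F$ of order at least $n$.

We have $\tilde F\neq F$. Otherwise projection to $L_0((z))[[t]]$ would give $\tau_0^*\sL(\Psi+G)=(\tau_0\circ\tau)^*\sL(\Psi)$, contradicting the uniqueness in Lemma \ref{lattice}.

It remains to turn $\tilde F$ into a system. For homogeneous classes $\gamma_1,\dots,\gamma_k$ with $k\ge3$, assign the number $\partial_{\gamma_1}\cdots\partial_{\gamma_k}\tilde F(0)$ to curve degree
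$$d=\frac1\iota\Bigl(\sum_i(\deg\gamma_i-1)+3-D\Bigr).$$
By the grading modulo $\iota$, this number vanishes unless $d$ is an integer. The degree, fundamental class and WDVV axioms are immediate. The divisor axiom is the homogeneity of $\tilde F$ under $E$.

Finally we check that no negative degrees occur. The fundamental class and divisor axioms reduce each invariant to one of two kinds, without changing $d$. Either it has fewer than $n$ points, and is a \GW\ invariant, or it has at least $n$ insertions, all of degree at least $2$. In the second case $\iota d\ge n+3-D>0$. Thus the new system agrees with the \GW\ system in all degrees $d\le0$, and on all invariants with at most $N$ points.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGV} D. Abramovich, T. Graber, and A. Vistoli, \emph{Gromov-Witten theory of Deligne-Mumford stacks}, Amer. J. Math. \textbf{130} (2008), 1337-1398.

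\bibitem{Bar} S. Barannikov, \emph{Quantum periods, I. Semi-infinite variations of Hodge structures}, Int. Math. Res. Not. (2001), 1243-1264.

\bibitem{Bay} A. Bayer, \emph{Semisimple quantum cohomology and blowups}, Int. Math. Res. Not. (2004), 2069-2083.

\bibitem{BM} A. Bayer and Yu. Manin, \emph{(Semi)simple exercises in quantum cohomology}, The Fano Conference, Univ. Torino, 2004, pp. 143-173.

\bibitem{CDG} G. Cotti, B. Dubrovin, and D. Guzzetti, \emph{Local moduli of semisimple Frobenius coalescent structures}, SIGMA \textbf{16} (2020), 040.

\bibitem{DH} L. David and C. Hertling, \emph{Regular F-manifolds: initial conditions and Frobenius metrics}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{17} (2017), 1121-1152.

\bibitem{DL} J. Denef and L. Lipshitz, \emph{Power series solutions of algebraic differential equations}, Math. Ann. \textbf{267} (1984), 213-238.

\bibitem{Du} B. Dubrovin, \emph{Geometry of 2D topological field theories}, Lecture Notes in Math., vol. 1620, Springer, 1996, pp. 120-348.

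\bibitem{FJR} H. Fan, T. Jarvis, and Y. Ruan, \emph{The Witten equation, mirror symmetry, and quantum singularity theory}, Ann. of Math. \textbf{178} (2013), 1-106.

\bibitem{Gi} A. Givental, \emph{Equivariant Gromov-Witten invariants}, Int. Math. Res. Not. (1996), 613-663.

\bibitem{HM} C. Hertling and Yu. Manin, \emph{Unfoldings of meromorphic connections and a construction of Frobenius manifolds}, Frobenius manifolds, Aspects Math., vol. E36, Vieweg, 2004, pp. 113-144.

\bibitem{HYZZ} T. Hinault, T. Y. Yu, C. Zhang, and S. Zhang, \emph{Decomposition and framing of F-bundles and applications to quantum cohomology}, arXiv:2411.02266.

\bibitem{Hu} X. Hu, \emph{Big quantum cohomology of Fano complete intersections}, arXiv:1501.03683.

\bibitem{Hur} A. Hurwitz, \emph{Sur le d\'eveloppement des fonctions satisfaisant \`a une \'equation diff\'erentielle alg\'ebrique}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{6} (1889), 327-332.

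\bibitem{I2} H. Iritani, \emph{Convergence of quantum cohomology by quantum Lefschetz}, J. Reine Angew. Math. \textbf{610} (2007), 29-69.

\bibitem{I1} H. Iritani, \emph{Quantum $D$-modules and generalized mirror transformations}, Topology \textbf{47} (2008), 225-276.

\bibitem{KM} M. Kontsevich and Yu. Manin, \emph{Gromov-Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. \textbf{164} (1994), 525-562.

\bibitem{Ma} T. Maszczyk, \emph{Computing Gromov-Witten invariants of some Fano varieties}, arXiv:math/0511721.

\bibitem{PS} N. Perrin and M. Smirnov, \emph{On the big quantum cohomology of coadjoint varieties}, Selecta Math. (N.S.) \textbf{31} (2025), no. 2, 30.

\bibitem{R} M. Rose, \emph{A reconstruction theorem for genus zero Gromov-Witten invariants of stacks}, Amer. J. Math. \textbf{130} (2008), 1427-1443.

\bibitem{Sa} M. Saito, \emph{On the structure of Brieskorn lattice}, Ann. Inst. Fourier \textbf{39} (1989), 27-72.

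\bibitem{T} C. Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. \textbf{188} (2012), 525-588.

\end{thebibliography}
\end{document}
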